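\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main*}{Main Result}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mh}{\widehat{m}}

\begin{document}

\title{Goldman--Turaev formality from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Kontsevich integral induces a homomorphic expansion for the framed Goldman--Turaev Lie bialgebra in genus zero. When the bracket and cobracket are transported to cyclic words, they become holomorphic functions of the punctures with logarithmic growth, so they are constant by Liouville's theorem. Colliding the punctures and reflecting the plane then shows that they are homogeneous. One argument covers both operations, and it needs no formula for their associated graded versions.
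\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two loops on an oriented surface can be joined at a point where they cross, and one loop can be split at a point where it crosses itself. Summing over crossings gives the bracket found by Goldman in 1986 \cite{Gol} and the cobracket found by Turaev in 1991 \cite{Tur}. On a framed surface these operations define a Lie bialgebra structure on the span $|\C\pi|$ of homotopy classes of free loops \cite{AKKN1,AKKN2}.

The space $|\C\pi|$ is filtered by the powers of the augmentation ideal. An \emph{expansion} is a filtered linear map $Z:|\C\pi|\to\gr|\C\pi|$, with values in the completed associated graded space, such that $\gr Z=\id$. It is \emph{homomorphic} for an operation $m$ if $Z\circ m=\gr m\circ Z$. The \emph{formality problem} asks for an expansion which is homomorphic for both the bracket and the cobracket. This paper gives a new proof of the following solution, which is the main theorem of Bar-Natan, Dancso, Hogan, Liu and Scherich \cite{BDHLS}.

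\begin{main*}
Let $D_p\subset\C$ be a disc with $p$ punctures, framed by the plane. Modulo crossing changes and framing changes, the Kontsevich integral of knots in $D_p\times I$ is an expansion for the space of free loops in $D_p$. This expansion is homomorphic for the Goldman bracket and for the framed Turaev cobracket.
\end{main*}

In more detail, the expansion depends on where the punctures are, whereas the rules for joining and splitting loops never mention the punctures. We exploit this by keeping the curves fixed and moving the punctures. The proof uses only two further facts about the operations: they lower the filtration degree by at most one, and they change sign under reflection.

\subsection*{Motivation: Kashiwara--Vergne theory}
Alekseev, Kawazumi, Kuno and Naef \cite{AKKN1,AKKN3} related Goldman--Turaev formality to the Kashiwara--Vergne equations. In their correspondence the bracket accounts for the first equation, and the cobracket for the harder second one. It is therefore useful to have an explanation of formality in which the cobracket needs no separate treatment.

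\subsection*{Related work}
Massuyeau \cite{Mas} obtained genus zero formality from the Kontsevich integral of braids. The proof in \cite{BDHLS} lifts the operations to a Conway quotient of tangles, and for the cobracket it computes and then cancels an associator error term. Karuo and Tsuji \cite{KT} extend that approach to HOMFLYPT skein algebras. There are also approaches through the Kashiwara--Vergne problem \cite{AKKN1}, operads \cite{NB} and mixed Hodge theory \cite{H1,H2}.

The closest earlier work, and the simplest earlier proof we know, is that of Alekseev and Naef \cite{AN}. It builds on Hitchin \cite{Hit} and is extended to open paths in \cite{ANR}. They use the same holonomy map as we do, and verify the two identities by direct calculation. They write the necklace operations in terms of double derivations, find the first and second variations of the holonomy, and apply the three-term relation for logarithmic forms. They then apply Stokes' theorem to a singular form on a torus, once for each operation. Residues reproduce the crossings, and for the cobracket a limit along the diagonal reproduces the rotation number.

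None of these steps is needed here. The calculation in \cite{AN} is itself brief, and the gain lies in what has to be known and checked: we need no necklace formulas, noncommutative calculus or singular integrals, and there are no terms or signs to match between two sides. In exchange we use one elementary growth estimate and the quadratic term of the holonomy.

Several of our tools are familiar from elsewhere. The dependence of the holonomy on the punctures is studied in \cite[Section 3]{AN}, after formality has been proved. Proposition~\ref{prop:constant} is an elementary relative of the theorem of the fixed part in Hodge theory, the setting of \cite{H1,H2}. Moving and colliding punctures is a standard source of identities between iterated integrals, as in the confluence relations of Hirose and Sato \cite{HS}. The proof of Proposition~\ref{prop:positive} is a form of classical polarisation.

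\subsection*{Organisation}
Section~\ref{sec:summary} outlines the argument, and Section~\ref{sec:prelim} collects definitions and standard facts. The proof consists of the four propositions in Sections~\ref{sec:moving} and~\ref{sec:identify}, and concludes with Theorem~\ref{thm:main}.

\section{Conceptual summary}\label{sec:summary}

Let $m$ be the bracket or the cobracket, and let $Z_a$ be the expansion for punctures at $a=(a_1,\dots,a_p)$. After completion $Z_a$ is invertible, so we can transport $m$ to an operation on cyclic words in letters $x_1,\dots,x_p$:
\[
m^a=Z_a\circ m\circ Z_a^{-1}=m^a_{-1}+m^a_0+m^a_1+\cdots .
\]
Here $m^a_d$ raises the number of letters by $d$, and $m^a_{-1}=\gr m$. The Main Result says that all the other terms vanish. We show this in four steps.
\begin{enumerate}
\item By Liouville's theorem, $m^a$ does not depend on $a$.
\item We may therefore let punctures collide or escape to infinity. It follows that $m^a$ commutes with splitting a letter into a sum of letters, and that it never introduces a letter absent from its input.
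\item An operation with these two properties cannot lengthen words, so $m^a_d=0$ for $d>0$.
\item The term $m^a_0$ is real, and by reflection it is also purely imaginary, so it is zero.
\end{enumerate}

\section{Preliminaries: the Goldman--Turaev Lie bialgebra and the Kontsevich integral}\label{sec:prelim}

\subsection{Loops and cyclic words}\label{sec:loops}
For $p\geq0$, let $\Conf_p$ be the space of tuples $a=(a_1,\dots,a_p)$ of distinct points of $\C$. We replace the punctured disc by the punctured plane $\C\setminus a$, which has the same homotopy classes of loops. Let $\pi_a=\pi_1(\C\setminus a,a_0)$, and let $\calI\subset\C\pi_a$ be the augmentation ideal. The vector space $|\C\pi_a|=\C\pi_a/[\C\pi_a,\C\pi_a]$ has the free homotopy classes of loops as a basis, and is filtered by the images of the $\calI^n$. Neither the space nor its filtration depends on the base point $a_0$.

Let $\FA_p=\C\langle\!\langle x_1,\dots,x_p\rangle\!\rangle$, and let $|\FA_p|$ be the space of formal series of cyclic words in the $x_j$. Let $U_p\subset\Conf_{p+1}$ be the dense open set of those $(a_0,a)$ for which the directions from $a_0$ to $a_1,\dots,a_p$ are distinct. It has finitely many components, one for each cyclic order of these directions. For $(a_0,a)\in U_p$, the \emph{lasso} $\gamma_j$ runs straight from $a_0$ towards $a_j$, goes anticlockwise around a small circle about $a_j$, and returns the same way. The lassos freely generate $\pi_a$.

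By Magnus \cite{Mag}, the algebra map $M:\gamma_j\mapsto1+x_j$ identifies $\C\pi_a/\calI^n$ with $\FA_p$ modulo terms of degree $\geq n$, for every $n$. Hence $M$ identifies the completion of $|\C\pi_a|$ with $|\FA_p|$, and $\gr M$ gives the usual identification $\gr|\C\pi_a|=|\FA_p|$.

Tensor powers carry the total filtration or degree, and those of $|\FA_p|$ are completed. Maps such as $M$ act on tensor powers factor by factor. A \emph{monomial} is a tensor product of cyclic words, and all matrices are taken with respect to monomials. For such a matrix $F$, we write $F_d$ for the part which raises degree by exactly $d$.

\subsection{The Goldman--Turaev operations}\label{sec:operations}
A \emph{diagram} is a tuple of immersed loops in $\C$, each of rotation number zero, whose only multiple points are transverse double points. By adding kinks, any tuple of homotopy classes in $\C\setminus a$ can be represented by a diagram. For diagrams with two components and with one component, respectively, set
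\begin{align*}
[\alpha,\beta]&=-\sum_{q\in\alpha\cap\beta}\varepsilon(\dot\alpha_q,\dot\beta_q)\,|\alpha_q\beta_q|,\\
\delta(\gamma)&=-\sum_{s\neq t,\ \gamma(s)=\gamma(t)}\varepsilon(\dot\gamma(s),\dot\gamma(t))\,|\gamma_{st}|\otimes|\gamma_{ts}|.
\end{align*}
Here $\varepsilon=\pm1$ is the orientation of a pair of vectors, $\alpha_q$ is $\alpha$ based at $q$, and $\gamma_{st}$ is the part of $\gamma$ from $s$ forwards to $t$. The second sum is over ordered pairs. These are the Goldman bracket and the framed (or enhanced) Turaev cobracket, in the conventions of \cite{BDHLS}.

Let $m$ be either operation, with $r$ inputs and $r'$ outputs. Everything we use about $m$ is in the following well-known lemma. Parts (i) and (ii) are already needed to state the Main Result, since they define the degree $-1$ map $\gr m$.

\begin{lem}\label{lem:axioms}
The operation $m$ has the following properties.
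\begin{enumerate}
\item[(i)] To each diagram $\gamma$ with $r$ components it assigns a finite integer combination $m(\gamma)$ of $r'$-tuples of piecewise smooth loops contained in $\gamma$. For every $p$ and every $a\in\Conf_p$, this same rule induces a linear map $|\C\pi_a|^{\otimes r}\to|\C\pi_a|^{\otimes r'}$.
\item[(ii)] These maps lower the filtration degree by at most one.
\item[(iii)] Under complex conjugation of the plane, $m(\overline\gamma)=-\overline{m(\gamma)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the homotopy invariance of the two formulas; see \cite{Gol} and \cite[Section 5]{AKKN1}. Part (iii) holds because conjugation takes diagrams to diagrams and reverses every $\varepsilon$.

We recall the reason for (ii). Call a tuple of loops \emph{$n$-singular} if it passes through the punctures $n$ times in all. It stands for the alternating sum of the $2^n$ resolutions obtained by pushing each passage slightly to the right or to the left. The two pushes differ by the insertion of a lasso, so the $n$-singular tuples span exactly the $n$th step of the filtration.

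Take a generic $n$-singular tuple with rotation numbers zero, whose passages are straight and pairwise non-parallel. Its resolutions have corresponding double points, with equal signs. Fix one double point and add up its contributions to $m$. If it lies away from the punctures, the result is a combination of $n$-singular tuples. Otherwise it is the crossing of two passages through one puncture. Fix the push of the first passage. The crossing then stays on a line which misses the puncture, and the sum over the other pushes is a combination of $(n-1)$-singular tuples.
\end{proof}

\subsection{The Kontsevich integral modulo crossing changes}\label{sec:kontsevich}
For a path $\gamma:[0,1]\to\C\setminus a$, define
\begin{equation}\label{eq:hol}
Z_a(\gamma)=\sum_{n\geq0}\ \int_{t_1<\dots<t_n}\gamma^*\omega_a(t_1)\cdots\gamma^*\omega_a(t_n)\in\FA_p,
\qquad
\omega_a=\frac1{2\pi i}\sum_{j=1}^p\frac{x_j\,dz}{z-a_j}.
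\end{equation}
This is the holonomy of a flat connection, so it is multiplicative and homotopy invariant \cite{Chen}. It therefore induces a map $Z_a:|\C\pi_a|\to|\FA_p|$ which does not depend on a base point.

\begin{lem}\label{lem:kontsevich}
The map $Z_a:|\C\pi_a|\to|\FA_p|$ is an expansion with dense image. If a knot $K\subset D_p\times I$ projects to the loop $\gamma$, then its Kontsevich integral modulo strand--strand chords is $Z_a(|\gamma|)$.
\end{lem}

\begin{proof}
We have $Z_a(\gamma_j)=1+x_j+(\text{higher terms})$. Hence
\begin{equation}\label{eq:T}
Z_a=T\circ M,\qquad T=\id+T_1+T_2+\cdots,
\end{equation}
where $T$ is the invertible substitution $x_j\mapsto Z_a(\gamma_j)-1$. This proves the first claim.

The Kontsevich integral \cite{Kon,BN} of $K$, together with the upward \emph{poles} $\{a_j\}\times I$, is
\[
\sum_{n\geq0}\frac1{(2\pi i)^n}\int_{h_1<\dots<h_n}\sum_P(-1)^{P_\downarrow}D_P\bigwedge_{k=1}^n\frac{dz_k-dz'_k}{z_k-z'_k}.
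\]
Here $P$ chooses a pair of points $\{z_k,z_k'\}$ at each height $h_k$, $D_P$ is the resulting chord diagram, and $P_\downarrow$ counts the chosen points on descending arcs. Crossing and framing changes of $K$ correspond to strand--strand chords, that is, chords with both ends on $K$. We set all diagrams containing such a chord to zero, which also removes the corrections for framing and for critical points.

Pole--pole chords have zero integrand, so each remaining chord joins $K$ to a pole. The 4T relation now says that chord ends commute along the poles. Thus $D_P$ is the cyclic word obtained by reading the labels of the poles along $K$. The integral is over unordered $n$-tuples of points of $K$, and the sign $(-1)^{P_\downarrow}$ converts the upward orientation into that of $K$. Ordering the points along $K$, instead of by height, gives \eqref{eq:hol}.
\end{proof}

\section{Expansions with moving punctures}\label{sec:moving}

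By (ii), $m$ extends to the completions. Let $N=MmM^{-1}$. Since $M^{-1}(x_j)=\gamma_j-1$ and the series $M(\gamma_j^{\pm1})$ have integer coefficients, $N=N_{-1}+N_0+\cdots$ is an integer matrix. The \emph{transported operation} is
\begin{equation}\label{eq:transport}
m^a=Z_a\,m\,Z_a^{-1}=TNT^{-1},\qquad\text{so that}\qquad m^a_{-1}=N_{-1}=\gr m.
\end{equation}
The matrices $T$ and $N$ depend on the lassos, but $m^a$ depends only on $a$.

\begin{prop}\label{prop:constant}
The operation $m^a$ is independent of $a\in\Conf_p$.
\end{prop}

\begin{proof}
A small motion of $(a_0,a)$ does not change the cyclic word in the lassos that a given loop represents. By (i), each entry of $N$ is therefore locally constant on $U_p$, and only finitely many matrices $N$ occur. Let $f(a)$ be an entry of $m^a$. By \eqref{eq:transport}, $f$ is given by one of finitely many polynomials in the coefficients of the $Z_a(\gamma_j)$. The same loops $\gamma_j$ serve for all nearby $a$, so $f$ is holomorphic on $\Conf_p$.

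To bound $f$, take $R\geq2$ such that $|a_k|\leq R$ and $|a_k-a_l|\geq3/R$ for all $k$ and all $l\neq k$. Choose $a_0$ with $|a_0|=2R$ and $(a_0,a)\in U_p$. Push each lasso out of the disjoint discs of radius $1/R$ about the punctures. It then consists of at most $4p$ segments and arcs of their boundary circles, on which $1/R\leq|z-a_k|\leq3R$ for all $k$. The integral of $|dz|/|z-a_k|$ over such an arc is at most $2\pi$, and over such a segment it is at most
\[
\int_{-3R}^{3R}\frac{dt}{\max(1/R,|t|)}=2+2\log(3R^2).
\]
A coefficient of degree $n$ in $Z_a(\gamma_j)$ is bounded by a product of $n$ integrals $\int_{\gamma_j}|dz|/|z-a_k|$. Hence $f(a)=O((\log R)^c)$ for some $c$.

Now vary one $a_j$ and fix the others. By this bound, the singularities of $f$ at $a_j=a_k$ and at $a_j=\infty$ are removable. By Liouville's theorem $f$ is constant in each variable, and hence on the connected space $\Conf_p$.
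\end{proof}

We write $\mh$ for this constant operation, using the same symbol for every $p$. For any map $\phi:\{1,\dots,n\}\to\{1,\dots,p,\infty\}$, define a substitution
\begin{equation}\label{eq:phi}
\phi^*:\FA_p\to\FA_n,\qquad x_j\mapsto\sum_{\phi(k)=j}x_k .
\end{equation}

\begin{prop}\label{prop:collide}
We have $\mh\,\phi^*=\phi^*\,\mh$. In particular, if a monomial $u$ omits the letter $x_k$, then so does $\mh(u)$.
\end{prop}

\begin{proof}
Fix $a\in\Conf_p$ and a diagram $\gamma$ which avoids $a$. Let $b\in\Conf_n$ vary so that $b_k\to a_{\phi(k)}$ for each $k$, where $a_\infty=\infty$. Eventually $b$ avoids $\gamma$, and then
\[
\mh\,Z_b(\gamma)=Z_b(m(\gamma)).
\]
Neither $\mh$ nor $m(\gamma)$ depends on $b$, and each coefficient of this identity is a finite sum. Moreover $\omega_b\to\phi^*\omega_a$ uniformly on $\gamma$, which contains all the loops involved. In the limit,
\[
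\mh\,\phi^*Z_a(\gamma)=\phi^*Z_a(m(\gamma))=\phi^*\,\mh\,Z_a(\gamma).
\]
The elements $Z_a(\gamma)$ span a dense subspace, so the first claim follows. For the second, take $\phi$ to be a bijection with $\phi(k)=\infty$. The image of $\phi^*$ then consists exactly of the series which omit $x_k$.
\end{proof}

\section{Identifying the graded operations}\label{sec:identify}

\begin{prop}\label{prop:positive}
We have $\mh_d=0$ for all $d>0$.
\end{prop}

\begin{proof}
Let $u$ be a monomial, and suppose that a monomial $v$ of degree $n>\deg u$ occurs in $\mh(u)$. Write the letters of $v$, in order, as $x_{\phi(1)},\dots,x_{\phi(n)}$, and replace them by $x_1,\dots,x_n$ to obtain a monomial $\tilde v$.

For any monomial $w$, each term of $\phi^*w$ turns back into $w$ under $x_k\mapsto x_{\phi(k)}$. So $\tilde v$ occurs in $\phi^*w$ exactly when $w=v$. It follows that $\tilde v$ occurs in $\phi^*\mh(u)=\mh(\phi^*u)$.

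However, each monomial of $\phi^*u$ has degree less than $n$, so it omits one of $x_1,\dots,x_n$. By Proposition~\ref{prop:collide}, its image under $\mh$ omits that letter too. Since $\tilde v$ contains all $n$ letters, this is a contradiction.
\end{proof}

\begin{prop}\label{prop:zero}
We have $\mh_0=0$.
\end{prop}

\begin{proof}
Let $\tau$ be the conjugate-linear map which multiplies each monomial of degree $n$ by $(-1)^n$. Because of the factor $1/2\pi i$ in \eqref{eq:hol}, we have $Z_{\bar a}(\overline\gamma)=\tau Z_a(\gamma)$. By (iii) this gives $m^{\bar a}\tau=-\tau m^a$, that is, $\mh\,\tau=-\tau\,\mh$. Hence the entries of $\mh_0$ are purely imaginary.

It remains to see that they are real. The degree zero part of \eqref{eq:transport} is
\[
\mh_0=N_0+T_1N_{-1}-N_{-1}T_1 .
\]
Here $N_0$ and $N_{-1}$ are real, and $N_{-1}=\mh_{-1}$ is constant on $U_p$. The derivation $T_1$ sends $x_j$ to the quadratic part of $Z_a(\gamma_j)$. As the circle of the lasso shrinks, its holonomy tends to $e^{x_j}$, and conjugating by the holonomy of the straight part gives
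\[
T_1(x_j)=\frac{x_j^2}2+\sum_{k\neq j}\left(\frac1{2\pi i}\int_{a_0}^{a_j}\frac{dz}{z-a_k}\right)[x_k,x_j].
\]
The coefficient in parentheses has imaginary part $\frac1{2\pi}(\log|a_0-a_k|-\log|a_j-a_k|)$. So the imaginary part of any entry of $\mh_0$ has the form
\[
\sum_{0\leq j<k\leq p}c_{jk}\log|a_j-a_k|
\]
on $U_p$, with constants $c_{jk}$. By Proposition~\ref{prop:constant} this sum is constant on $U_p$, and by density it is constant on $\Conf_{p+1}$. Letting $a_j\to a_k$ shows that every $c_{jk}$ is zero.
\end{proof}

\begin{thm}\label{thm:main}
For every $a\in\Conf_p$, the expansion $Z_a$ induced by the Kontsevich integral satisfies
\[
Z_a\circ[\cdot,\cdot]=\gr[\cdot,\cdot]\circ(Z_a\otimes Z_a)
\qquad\text{and}\qquad
(Z_a\otimes Z_a)\circ\delta=\gr\delta\circ Z_a .
\]
More generally, $Z_a$ is homomorphic for every operation $m$ with properties \textup{(i)--(iii)}, where $\gr m$ is taken in degree $-1$.
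\end{thm}

\begin{proof}
By Lemma~\ref{lem:kontsevich}, the Kontsevich integral descends to the expansion $Z_a$. By Propositions~\ref{prop:constant}, \ref{prop:positive} and~\ref{prop:zero}, together with \eqref{eq:transport}, we have $Z_a\,m\,Z_a^{-1}=\mh_{-1}=\gr m$.
\end{proof}

\begin{remark}
In \cite{BDHLS} the cobracket identity is also stated for the map $\tilde\delta=\delta\circ|\cdot|$ on based loops. The proof of Lemma~\ref{lem:kontsevich} applies equally to a based strand, and gives the holonomy \eqref{eq:hol}. The holonomy commutes with the trace $|\cdot|$, so this version follows from Theorem~\ref{thm:main} as well.
\end{remark}

\section{Glossary of notation}

\begin{center}
\small
\begin{tabular}{lll}
$a$, $\Conf_p$ & the punctures, and their configuration space & Sec.~\ref{sec:loops}\\
$a_0$, $U_p$, $\gamma_j$ & base point, admissible pairs $(a_0,a)$, lassos & Sec.~\ref{sec:loops}\\
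$|\C\pi_a|$, $|\FA_p|$ & free loops, and series of cyclic words & Sec.~\ref{sec:loops}\\
$F_d$ & the part of $F$ which raises degree by $d$ & Sec.~\ref{sec:loops}\\
$M$ & the Magnus expansion & Sec.~\ref{sec:loops}\\
$m$ & the bracket $[\cdot,\cdot]$ or the cobracket $\delta$ & Sec.~\ref{sec:operations}\\
$m^a$, $\mh$ & $m$ transported by $Z_a$, and its constant value & Sec.~\ref{sec:moving}\\
$N$ & $m$ transported by $M$ & Sec.~\ref{sec:moving}\\
$\phi^*$ & the substitution for colliding or escaping punctures & Eq.~\eqref{eq:phi}\\
$T$ & the substitution with $Z_a=T\circ M$ & Eq.~\eqref{eq:T}\\
$Z_a$ & the Kontsevich integral modulo strand--strand chords & Eq.~\eqref{eq:hol}
\end{tabular}
\end{center}

\end{document}
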